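# JADE in growing dimension: a sharp limit theorem and its breakdown at $n\asymp p^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miettinen, Taskinen, Nordhausen and Oja found the limit law of the JADE estimator for a fixed number $p$ of sources with eight moments. We prove that the same expansion holds, entry by entry, for all $p=o(\sqrt n)$ and with six moments. Neither condition can be relaxed. When $p^2/n$ tends to a small constant we obtain a different, explicit limit law, with an inflated variance. When $p^2/n\to\infty$ and $p=o(n)$, JADE is inconsistent. We also treat symmetric FastICA, whose asymptotic equivalence with JADE for identically distributed sources ends at $n\asymp p^2$.

## 1. Introduction

We observe $\mu+\Omega z_i$, $i=1,\dots,n$, where $\Omega$ is an invertible $p\times p$ matrix. The $z_i$ are independent copies of a vector $z$ with independent coordinates of mean 0 and variance 1. Let $\gamma_k$ and $\kappa_k$ be the third and fourth cumulants of the $k$th coordinate.

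JADE [2] whitens the data with the sample covariance, and then rotates to make the fourth cumulant matrices as diagonal as possible. Symmetric FastICA [3] rotates to maximize the sum of the absolute sample kurtoses. As in [1], both estimators are global maximizers.

Let $W$ be the estimate of $\Omega^{-1}$ multiplied on the right by $\Omega$. By affine equivariance, $W$ is the estimator computed from the $z_i$. We choose the order and signs of its rows $w_k$ to minimize $\|W-I\|_F$.

Put $t_k=\kappa_k$ for JADE and $t_k=\operatorname{sign}\kappa_k$ for FastICA, and let $\lambda_k=t_k\kappa_k$. Define
$$s_{kl}=\frac1n\sum_i z_{ik}z_{il},\qquad r_{kl}=\frac1n\sum_i(z_{ik}^3-\gamma_k)z_{il},$$
$$L_{kk}=-\frac{s_{kk}-1}2,\qquad L_{kl}=\frac{t_k(r_{kl}-3s_{kl})-t_l(r_{lk}-3s_{kl})-\lambda_ks_{kl}}{\lambda_k+\lambda_l}\quad(k\ne l).$$
With $\tau_k=\operatorname{Var}(z_{1k}^3)-(\kappa_k+3)^2$, the variance of $\sqrt nL_{kl}$ for $k\neq l$ is
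$$\sigma_{kl}^2=\frac{t_k^2\tau_k+t_l^2\tau_l+\lambda_l^2}{(\lambda_k+\lambda_l)^2}.$$

### Previous results

The main theorem of [1] (Theorem 10, with Theorem 6 for FastICA) states that $W=I+L+o_P(n^{-1/2})$ for fixed $p$ and finite eighth moments. Related limit theorems cover noisy models [4], third cumulants [5], tensor data [6] and other FastICA contrasts [7, 8]. The FastICA theorem in [8] needs only six moments for the kurtosis contrast. All of these results keep the dimension fixed.

The strongest results I know in growing dimension are those of Auddy and Yuan [9], who assume $8+\epsilon$ moments. They show that the minimax rate per direction is $\sqrt{p/n}$, and that the direction of maximal sample kurtosis is inconsistent if $n\ll p^2$. They also construct a polynomial-time deflation estimator, whitened by sample splitting, that attains the rate for $n\gtrsim p^2$. For it they prove normal approximations of linear and bilinear forms, the latter for $n\gtrsim p^3\log^2p$. The one-unit FastICA iteration is studied in [10].

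These results do not cover JADE or symmetric FastICA. I know of no limit theorem for either in growing dimension, and a sample size of order $p^4$ is still quoted for JADE [11, Appendix I.2].

### New results

The dimension $p\ge2$ and the source laws may depend on $n$. We use the following assumption, with fixed constants $C_0,c_0>0$.

**(A)** $\mathbb Ez_{1k}^6\le C_0$ for all $k$. For JADE, $\lambda_k+\lambda_l\ge c_0$ for $k\ne l$, so one source may be Gaussian. For FastICA, $\lambda_k\ge c_0$ for all $k$.

**Theorem 1.** *Assume (A) and $p^2/n\to0$. With probability tending to one, the maximizer is unique up to order and signs. Moreover*
$$\|W-I-L\|_F=o_P(p/\sqrt n),$$
*and for all deterministic index sequences $k=k_n$, $l=l_n$,*
$$|w_k-e_k|=O_P(\sqrt{p/n}),\qquad w_{kl}=\delta_{kl}+L_{kl}+o_P(n^{-1/2}).$$
*If the $z_{1k}^6$ are uniformly integrable, $k\ne l$ and $\liminf\sigma_{kl}>0$, then $\sqrt n\,w_{kl}/\sigma_{kl}\Rightarrow N(0,1)$.*

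**Theorem 2.** *Let all sources have one fixed law, with all moments finite and $\kappa\ne0$. There is $g_0>0$ such that, if $p^2/n\to g\in(0,g_0)$, then*
$$\sqrt n\,w_{12}\Rightarrow N(0,\sigma_g^2),\qquad \sqrt n(w_{11}-1)\Rightarrow N\Big(\frac{\sqrt g\,(1-\sigma_g^2)}2,\ \frac{\kappa+2}4\Big),$$
*and $\|W-I\|_F^2\to g\sigma_g^2$ in probability. Here $\sigma^2=\frac14+\frac{\tau}{2\kappa^2}$ is the classical variance, and*
$$\sigma_g^2=\sigma^2+\frac{g(\kappa+2)}{\kappa^2(\kappa+g)^2}\ \text{ for JADE},\qquad \sigma_g^2=\sigma^2\ \text{ for FastICA}.$$

The classical JADE limit therefore fails for every such source law, however small $g$ is. If $\kappa>-2$, the variance increases. If $\kappa=-2$, then $\sigma_g^2=1/4$ and the diagonal is biased.

**Theorem 3.**

(a) *Assume (A), $p^2/n\to\infty$ and $p/n\to0$. Then the average squared row error $p^{-1}\|W-I\|_F^2$ is bounded away from zero in probability.*

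(b) *Fix $p$ and source laws with finite fourth moments that satisfy the kurtosis condition in (A). If $\kappa_1\ne0$, $\mathbb Ez_{11}^6=\infty$ and $\mathbb Ez_{12}^6<\infty$, then $\sqrt n(W-I)$ is not tight.*

The theorems concern global maximizers. We make no claim about algorithms, or about limit laws for arbitrary linear forms in $W$.

The proof of Theorem 1 leaves out one source at a time, in the spirit of entrywise eigenvector analysis [13]. Theorem 3(a) uses the single-observation spikes exploited in [9].

### Notation

Write $x_i=z_i-\bar z$, $S=n^{-1}\sum x_ix_i'$ and $D=S-I$. Let $K=\sum\kappa_ke_k^{\otimes4}$, and let
$$\hat K(a,b,c,d)=\frac1n\sum_i(a'x_i)(b'x_i)(c'x_i)(d'x_i)-a'Sb\,c'Sd-a'Sc\,b'Sd-a'Sd\,b'Sc .$$
Subscripts denote evaluation at coordinate vectors, and $u_R$ is the restriction of a vector $u$ to the coordinates in $R$.

For matrices, $\|\cdot\|$ is the spectral norm. For a symmetric 4-linear form, $\|\cdot\|$ is the supremum over unit vectors. Such a form also acts as an operator on symmetric matrices with the Frobenius norm. Its norm as such is $\|\cdot\|_{\rm op}\ge\|\cdot\|$. Constants in $\lesssim$ do not depend on $n$, $p$ or the indices.

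For any $S$-orthonormal basis $(v_r)$, put
$$Q(a,b;c,d)=\sum_{r,r'}\hat K(a,b,v_r,v_{r'})\,\hat K(c,d,v_r,v_{r'}).\tag{1}$$
This does not depend on the basis, since $\sum v_rv_r'=S^{-1}$. Let $T$ be the symmetrization of $Q$ for JADE, and let $T=\hat K$ for FastICA. In both cases $W$ maximizes
$$\sum_k|T(w_k,w_k,w_k,w_k)|\quad\text{subject to } WSW'=I.\tag{2}$$

Put $\pi_k=1$ for JADE and $\pi_k=t_k$ for FastICA. The population version of $T$ is $T_0=\sum\pi_k\lambda_ke_k^{\otimes4}$. Let $G_{kl}=T_{kkkl}$ for $k\ne l$, and $G_{kk}=0$. We abbreviate $T(w,w,w,u)$ to $T(w^3,u)$, and similarly write $T(w^4)$.

## 2. A dimension-free perturbation lemma

For a matrix $V$ with rows $v_k$, define
$$N(V)_{kl}=\pi_kT(v_k^3,v_l),\qquad \Psi(V)=VSV'-I+N(V)-N(V)'.$$
Let $\Lambda=\operatorname{diag}(\lambda_k)$ and $\mathcal LB=B+B'+\Lambda B'-B\Lambda$. The map $\mathcal L$ acts separately on the pairs $(B_{kl},B_{lk})$. Since $\lambda_k+\lambda_l\ge c_0$, its inverse is bounded in Frobenius norm. The matrix $L^\circ=-\mathcal L^{-1}\Psi(I)$ has entries
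$$L^\circ_{kk}=-\frac{D_{kk}}2,\qquad L^\circ_{kl}=\frac{\pi_kG_{kl}-\pi_lG_{lk}-\lambda_kD_{kl}}{\lambda_k+\lambda_l}.$$

**Lemma 1.** *There are $\varepsilon_0,\delta_0>0$, depending only on $c_0$ and $\max\lambda_k$, with the following property. Let $T$ be any symmetric 4-linear form, and suppose that $\|T-T_0\|,\|D\|_F,\|G\|_F\le\varepsilon\le\varepsilon_0$.*

(a) *If $V,\tilde V$ are within Frobenius distance $\delta\le\delta_0$ of $I$, and $B=V-\tilde V$, then*
$$\|\Psi(V)-\Psi(\tilde V)-\mathcal LB\|_F\lesssim(\varepsilon+\delta)\|B\|_F,\qquad \|B\|_F\lesssim\|\Psi(V)-\Psi(\tilde V)\|_F .$$

(b) *In the JADE case assume also $T(w^4)\ge0$ for all $w$. The maximizer of (2) is unique up to order and signs, $\Psi(W)=0$, and*
$$\|W-I\|_F\lesssim\|D\|_F+\|G\|_F,\qquad \|W-I-L^\circ\|_F\lesssim\varepsilon(\|D\|_F+\|G\|_F).$$

(c) *In the setting of (b), put $\rho_k=|w_k-e_k|+|De_k|+|G'e_k|$ and $\theta_{kl}^2=\sum_{m\ne l}T_{kklm}^2$. Then*
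$$|w_{kl}-\delta_{kl}-L^\circ_{kl}|\lesssim\rho_k^2+\rho_l^2+\theta_{kl}^2+\theta_{lk}^2+\varepsilon(|L^\circ_{kl}|+|L^\circ_{lk}|).$$

*Proof.* (a) Write $N(V)=H(V)V'$, where row $k$ of $H(V)$ is $\pi_kT(v_k^3,\cdot)$. The derivative of this row in $v_k$ is $3\lambda_ke_ke_k'+O(\varepsilon+\delta)$ in spectral norm. Also $\|H(I)-\Lambda\|\le2\varepsilon$. Hence $\|H(\tilde V)-\Lambda\|\lesssim\varepsilon+\delta$, and
$$N(V)-N(\tilde V)=(H(V)-H(\tilde V))V'+H(\tilde V)B'=3\Lambda\operatorname{diag}(B)+\Lambda B'\tag{3}$$
up to a Frobenius error $O((\varepsilon+\delta)\|B\|_F)$. With the same error, $VSV'-\tilde VS\tilde V'=B+B'$. This gives the first bound. The second follows because $\mathcal L^{-1}$ is bounded.

(b) Write a maximizer as $US^{-1/2}$, where $U$ is orthogonal with rows $u_k$. Let $d_m=1-\max_ku_{km}^2$. Then
$$\sum_k|T_0(u_k^4)|\le\sum_{k,m}\lambda_mu_{km}^4\le\sum_m\lambda_m(1-d_m).$$
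Columns with $d_m<1/2$ have their largest entries in distinct rows. Permute these entries to the diagonal, and choose signs making the whole diagonal nonnegative. Then $|Ue_m-e_m|^2\le4d_m$ for every $m$.

At most one $m$ has $\lambda_m<c_0/2$. For that index, use
$$|Ue_m-e_m|^2\le2\sum_{l\ne m}u_{ml}^2\le2\sum_{l\ne m}|Ue_l-e_l|^2.$$
It follows that, for some $c>0$,
$$\sum_k|T_0(u_k^4)|\le\sum_k\lambda_k-c\|U-I\|_F^2.\tag{4}$$

Let $\tilde T$ be $T$ with $S^{-1/2}$ applied to each argument, and define $\tilde G$ from $\tilde T$. Then $\|\tilde T-T_0\|\lesssim\varepsilon$, and (3) gives $\|\tilde G\|_F\lesssim\|G\|_F+\|D\|_F$. Put $\phi(u)=|\tilde T(u^4)|-|T_0(u^4)|$. We claim that, for every unit vector $u$,
$$\phi(u)-\phi(e_k)\le4|\tilde G'e_k|\,|u-e_k|+C\varepsilon|u-e_k|^2 .$$
In a neighbourhood of $e_k$ of fixed radius, $\phi(u)=\pi_k(\tilde T-T_0)(u^4)$. There the claim follows from Taylor's formula and $e_k'(u-e_k)=-|u-e_k|^2/2$. Outside that neighbourhood it follows from $|\phi|\lesssim\varepsilon$.

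Comparing $U$ with $I$ and using (4),
$$0\le-(c-C\varepsilon)\|U-I\|_F^2+4\|\tilde G\|_F\|U-I\|_F .$$
This proves the bound on $\|W-I\|_F$. Differentiating (2) along $e^{tB}W$, with $B$ antisymmetric, gives $\Psi(W)=0$. Uniqueness and the expansion now follow from (a).

(c) Put $a_k=w_k-e_k$ and $\rho=\rho_k+\rho_l+\theta_{kl}+\theta_{lk}$. The constraint gives $a_{kl}+a_{lk}+D_{kl}=O(\rho^2)$, which settles $k=l$. For $k\ne l$,
$$T(w_k^3,w_l)=G_{kl}+T(e_k^3,a_l)+3T(e_k,e_k,e_l,a_k)+O(\rho^2).$$
Separate the terms $T_{kkkk}a_{lk}$ and $3T_{kkll}a_{kl}$, and apply Cauchy–Schwarz to the rest. This gives
$$N(W)_{kl}=\pi_kG_{kl}+\lambda_ka_{lk}+O(\rho^2+\varepsilon|a_{kl}|+\varepsilon|a_{lk}|).$$
Solve $N(W)_{kl}=N(W)_{lk}$ together with the constraint for $(a_{kl},a_{lk})$, and absorb the terms containing $\varepsilon$. ∎

## 3. The sample cumulant operator

We use Burkholder's inequality in the form $\|\sum d_j\|_{L^q}^2\le C_q\sum\|d_j\|_{L^q}^2$, for martingale differences and $q\ge2$. Applied twice, it gives
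$$\|z'Bz-\operatorname{tr}B\|_{L^3}\lesssim\|B\|_F\tag{5}$$
for symmetric $B$. If all moments are bounded, (5) holds in every $L^q$.

We also use Tikhomirov's theorem [12, Theorem 1], with exponent 3. Let $X_1,\dots,X_m$ be i.i.d. centred vectors in $\mathbb R^d$ with identity covariance and $\sup_{|u|=1}\mathbb E|u'X_1|^3\lesssim1$, and let $m\ge2d$. Then, with probability at least $1-1/d$,
$$\Big\|\frac1m\sum X_iX_i'-I\Big\|\lesssim\frac1m\max_i|X_i|^2+(d/m)^{1/3}\log^4(m/d).$$

The covariance condition can be dropped. Take independent vectors $\eta_i$ of random signs, apply the theorem to $\eta_i$ and to the standardized $X_i\pm\eta_i$, and use
$$XX'=\tfrac12(X+\eta)(X+\eta)'+\tfrac12(X-\eta)(X-\eta)'-\eta\eta'.$$
With probability at least $1-3/d$ this yields
$$\Big\|\frac1m\sum X_iX_i'-\operatorname{Cov}X_1\Big\|\lesssim\frac1m\max_i|X_i|^2+(d/m)^{1/4}.\tag{6}$$
By padding with zeros, $d\le m/2$ may be any upper bound on the dimension.

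Finally, under (A),
$$\mathbb P(|z|^2>t)\lesssim p/t^3\qquad(t\ge2p).\tag{7}$$
Indeed, some squared coordinate exceeds $t$ with probability at most $C_0p/t^3$. The sum of the squared coordinates, each truncated at $t$, has fourth central moment $O(p^2+pt)$. Markov's inequality gives (7).

Applying (6) with $X_i=z_i$ and $d=p+\lceil\sqrt n\rceil$ shows that $\|D\|\to_P0$ whenever $p/n\to0$.

For $\varepsilon\le1/2$, let $\mathcal G=\mathcal G(\varepsilon)$ be the event
$$\|\hat K-K\|_{\rm op}\le\varepsilon,\qquad\|D\|_F\le\varepsilon,\qquad|\bar z|\le\varepsilon,\qquad\max_i|z_i|^2\le\sqrt n .$$

**Lemma 2.** *Fix $\varepsilon$. Then $\mathbb P(\mathcal G)\to1$ in the setting of Theorem 1, and also in that of Theorem 2 if $g$ is small enough.*

*Proof.* Let $X_i=z_iz_i'-I$. Its covariance operator is $K+2\,\mathrm{Id}$, and $\bar X=D+\bar z\bar z'$. We have $\mathbb E|\bar z|^2=p/n$ and $\mathbb E\|\bar X\|_F^2\lesssim p^2/n$.

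In the first setting, (7) gives $\max|z_i|^2=o_P(\sqrt n)$. In the second, high moments give $\max_i\big||z_i|^2/p-1\big|\to_P0$. There also $\|\bar X\|_F^2\to_Pg$ by Chebyshev's inequality, since entries with disjoint index pairs are independent.

Apply (6) with $d=p^2+\lceil\sqrt n\rceil$, which is allowed by (5). It shows that $n^{-1}\sum X_i\otimes X_i$ is as close to $K+2\,\mathrm{Id}$ as we wish.

Let $\mathcal C(B)$ be the sample variance of $x_i'Bx_i$. Then
$$\mathcal C(B)=\hat K(B,B)+2\operatorname{tr}(BSBS).\tag{8}$$
The sample standard deviations of $x_i'Bx_i$ and $z_i'Bz_i$ differ by at most $2|\bar z|\,\|S\|^{1/2}\|B\|_F$. The sample variance of $z_i'Bz_i$ is $n^{-1}\sum\langle X_i,B\rangle^2-\langle\bar X,B\rangle^2$. The lemma follows. ∎

On $\mathcal G$ we have $\|T-T_0\|\lesssim\varepsilon$ and $\|S^{\pm1}\|\le2$, as well as
$$\mathcal C(B)\lesssim\|B\|_F^2,\qquad\frac1n\sum_i(u'x_i)^4\lesssim|u|^4,\qquad\max_i|x_i|^2\lesssim\sqrt n.\tag{9}$$
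For a set $R$ of sources, let $\mathcal G_R$ be the same event computed from those sources alone. It contains $\mathcal G$.

## 4. Entries of the JADE form

Write $\|Y\|_q=(\mathbb E1_{\mathcal G}|Y|^q)^{1/q}$. Call an index quadruple $(ab;cd)$ *admissible* if $c\ne d$ and $\{a,b\}\ne\{c,d\}$.

**Lemma 3.** *Assume (A) and $p/\sqrt n\le\varepsilon\le1/2$. Then $\|D_{ab}\|_2\lesssim n^{-1/2}$, and $\|\hat K_{abcd}\|_2\lesssim n^{-1/2}$ unless $a=b=c=d$. For $k\ne l$ and admissible $(ab;cd)$,*
$$\|\hat K_{kkkl}-r_{kl}+3s_{kl}\|_2\lesssim\frac\varepsilon{\sqrt n},\qquad\|Q_{ab;cd}-\delta_{ab}\kappa_a\hat K_{abcd}\|_2\lesssim\frac\varepsilon{\sqrt n}.$$
*If all moments are bounded, these bounds hold in every $\|\cdot\|_q$.*

*Proof.* Let $J$ be a set of bounded size containing the indices in question, and let $R$ be its complement.

**Scalars.** Sample cumulants are polynomials in sample moments of order at most four, and these moments are bounded on $\mathcal G$. Every monomial involved has bounded variance, except a pure fourth power.

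Let $\omega$ be the sum of $|\bar z_j|$, $|D_{jj'}|$ and $|\hat K_\alpha|$ over $j,j'\in J$ and nonconstant $\alpha\in J^4$. It follows that $\|\omega\|_2\lesssim n^{-1/2}$, and $\omega\lesssim\varepsilon$ on $\mathcal G$.

Expand $\hat K_{kkkl}$ about the population moments. The linear part is $r_{kl}-3s_{kl}$. Every other term is a product of at least two deviations, one of which belongs to a moment of order at most two and is therefore $O(\varepsilon)$. This proves all claims except the one on $Q$.

**Vectors.** Let $\chi$ be the sum of $|(De_j)_R|$ over $j\in J$ and of $|\hat K(e_j,e_{j'},e_{j''},\cdot)_R|$ over nonconstant triples in $J$. Let $\chi^*$ be the same sum with constant triples included. On $\mathcal G$, $\chi^*\lesssim\varepsilon$. We claim that
$$\|\chi\chi^*\|_2\lesssim p/n.\tag{10}$$

For a multiset $\beta$ from $J$ of size at most three, let $z^\beta$ be the corresponding monomial and put $h_\beta=n^{-1}\sum_iz_i^\beta z_{iR}$. On $\mathcal G$, each vector above is a combination, with bounded coefficients, of the $h_\beta$ with $\beta$ contained in its index multiset.

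Conditionally on the sources in $J$, the fourth moment of $|h_\beta|$ is $O((p/n)^2m_\beta^2)$, where $m_\beta=n^{-1}\sum_i(z_i^\beta)^2$.

The pair $\beta=\beta'=jjj$ does not occur in $\chi\chi^*$. For every other pair, at most one exponent in $(z^\beta z^{\beta'})^2$ exceeds 6, and that exponent is at most 10. On $\mathcal G$ all $|z_{ij}|\le n^{1/4}$. After this truncation of the sources in $J$, the monomial has expectation $O(n)$, so $m_\beta m_{\beta'}$ has expectation $O(1)$. Conditional Cauchy–Schwarz now gives (10).

**Blocks.** In (1), choose $v_r=S_{RR}^{-1/2}e_r$ for $r\in R$. Complete the basis by Gram–Schmidt, so that
$$v_j=e_j-S_{RR}^{-1}(De_j)_R+O(\omega+\chi^2),\qquad j\in J.\tag{11}$$
We split the sum (1) into three blocks.

*Both basis indices in $J$.* We have $\hat K(e_a,e_b,v_j,v_{j'})=K_{abjj'}+O(\varepsilon)$. Since $c\ne d$, we also have $|\hat K(e_c,e_d,e_j,\cdot)|\lesssim\omega+\chi$, and so
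$$\hat K(e_c,e_d,v_j,v_{j'})=\hat K_{cdjj'}+O((\omega+\chi)^2).$$
This block equals $\delta_{ab}\kappa_a\hat K_{abcd}+O(\varepsilon\omega+\chi^2)$.

*One basis index in $J$.* By Cauchy–Schwarz, this block is $O((\chi^*+\omega)(\chi+\omega))=O(\chi\chi^*+\varepsilon\omega)$.

*Both basis indices in $R$.* Put
$$y_i=S_{RR}^{-1/2}x_{iR},\qquad Y_i=y_iy_i'-I,\qquad\Gamma_{ii'}=\langle Y_i,Y_{i'}\rangle/n,\qquad f_i^{ab}=z_{ia}z_{ib}-\delta_{ab}.$$
The matrix $\Gamma$ depends only on the sources in $R$ and has rank at most $p^2$. On $\mathcal G_R$, (9) gives $\|\Gamma\|\lesssim1$, hence $\|\Gamma\|_F\lesssim p$.

The matrix $M_{ab}=(\hat K(e_a,e_b,v_r,v_{r'}))_{r,r'\in R}$ has Frobenius norm $O(\varepsilon)$. Since $\sum Y_i=0$,
$$M_{ab}=\frac1n\sum_i\big(f_i^{ab}-\bar z_az_{ib}-\bar z_bz_{ia}\big)Y_i+\Delta_{ab},\qquad\operatorname{rank}\Delta_{ab}\le2,\quad\|\Delta_{ab}\|\lesssim\chi^2.\tag{12}$$
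The terms containing $\bar z$ have Frobenius norm $O(\omega)$. So this block equals
$$n^{-1}(f^{ab})'\Gamma f^{cd}+O(\varepsilon\omega+\chi^2).$$
The variables $f_i^{ab}$ and $f_i^{cd}$ are centred. By admissibility their product is also centred, and it has bounded variance. Conditioning on the sources in $R$ gives $\|n^{-1}(f^{ab})'\Gamma f^{cd}\|_2\lesssim p/n$.

Add the three blocks, and use (10) and $p/n\le\varepsilon/\sqrt n$. If all moments are bounded, Burkholder's inequality gives the same bounds for $\omega$, the $h_\beta$ and the bilinear form in every $\|\cdot\|_q$. ∎

## 5. Proof of Theorem 1

By Lemma 2, choose $\varepsilon=\varepsilon_n\to0$ so slowly that $\mathbb P(\mathcal G)\to1$ and $\varepsilon\sqrt n/p\to\infty$. Lemma 3 gives
$$\|D\|_F+\|G\|_F=O_P(p/\sqrt n),\qquad\|L^\circ_{kl}-L_{kl}\|_2\lesssim\varepsilon/\sqrt n .$$
Lemma 1(b) now gives uniqueness, the Frobenius expansion, and $\|W-I\|_F=O_P(p/\sqrt n)$.

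Put $\eta=\sqrt{p/n}$, so that $\eta^2=o(n^{-1/2})$. For JADE, $3T_{kklm}=Q_{kk;lm}+2Q_{km;kl}$. If $k\ne l$ and $m\ne l$, both quadruples are admissible. Hence, for either estimator, Lemma 3 shows that $|De_k|$, $|G'e_k|$ and $\theta_{kl}$ are $O_P(\eta)$.

By Lemma 1(c), the entrywise expansion will follow from
$$|w_k-e_k|=O_P(\eta).\tag{13}$$
The normal limit then follows from Lindeberg's theorem. For $p=2$, (13) is already proved, so assume $p\ge3$.

**Leaving out source $k$.** Let $J=\{k\}$. Let $\tilde w_l$, $l\in R$, be the rows of the estimator computed from the sources in $R$. They form an $S$-orthonormal basis of $\mathbb R^R$ that is independent of source $k$. By the part already proved,
$$\sum_l|\tilde w_l-e_l|^2=O_P(p^2/n).$$
Let $v=v_k$ be as in (11), so that $|v-e_k|=O_P(\eta)$. The matrix $V$ with rows $v$ and $\tilde w_l$ satisfies $VSV'=I$. By Lemma 1(a), it suffices to prove
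$$\|N(V)-N(V)'\|_F=O_P(\eta).\tag{14}$$

Let $\mathbb E_k$ denote expectation over $\zeta=(z_{ik})_{i\le n}$ alone. All bounds on $\mathbb E_k$ are taken on $\mathcal G_R$.

Let $\Pi$ be the projection in $\mathbb R^n$ onto the orthogonal complement of the constant vector and the source columns in $R$. Then $(v'x_i)_i=\hat c\,\Pi\zeta$, where $\hat c=e_k'v\to_P1$. For a symmetric matrix $B$ and a vector $u$, both supported on $R$,
$$\hat K(B,v,u)=\frac{\hat c}n\,\zeta'\Pi\big((x_i'Bx_i)(u'x_i)\big)_i.\tag{15}$$
Since $\Pi$ annihilates $(u'x_i)_i$, we may centre $x_i'Bx_i$ here. If $B$ depends only on the sources in $R$, (9) therefore gives
$$\mathbb E_k\big|\hat K(B,v,\cdot)_R/\hat c\big|^2\le n^{-1}\mathcal C(B)\max_i|x_{iR}|^2\lesssim n^{-1/2}\|B\|_F^2.\tag{16}$$

**Row $k$ of $N(V)$.** Its off-diagonal part has norm
$$\lesssim|T(v^3,\cdot)_R|\lesssim|G'e_k|+|v-e_k|=O_P(\eta).$$

**Column $k$.** Since $\|H(I)\|\lesssim1$,
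$$\sum_{l\in R}T(e_l^3,v)^2\lesssim|Ge_k|^2+|v-e_k|^2=O_P(\eta^2).$$
We must replace $e_l$ by $\tilde w_l$. For JADE and $w\in\mathbb R^R$, (1) reads
$$T(w^3,v)=\hat K(B(w),v,w)+2\sum_r\hat K(w,w,v,\tilde w_r)\hat K(w,v,v,\tilde w_r)+\hat K(w,w,v,v)\hat K(w,v,v,v),$$
where $B(w)=\sum_{r,r'}\hat K(w,w,\tilde w_r,\tilde w_{r'})\tilde w_r\tilde w_{r'}'$. For FastICA only the first term occurs, with $B(w)=ww'$.

Whether $w=e_l$ or $w=\tilde w_l$, the squares of the last term sum over $l$ to $O(|\hat K(v^3,\cdot)_R|^2)$. This is $O_P(\eta^2)$ by Lemma 3.

The maps $w\mapsto B(w)$ and $w\mapsto\hat K(w,v,v,\cdot)$ are bounded and Lipschitz on bounded sets. Hence, on $\mathcal G$, the change in the first two terms is at most a constant times a sum of four quantities $|\hat K(B,v,\cdot)_R|$. In each of them, $B$ depends only on the sources in $R$ and $\|B\|_F\lesssim|\tilde w_l-e_l|$. By (16), the squared changes sum to $O_P(n^{-1/2}p^2/n)=O_P(\eta^2)$.

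**The $R\times R$ block.** For FastICA this block is symmetric, by the estimating equations of the reduced problem. For JADE it differs from the symmetric matrix of the reduced problem by
$$2\Theta_{lm}+\hat K(\tilde w_l,\tilde w_l,v,v)\hat K(\tilde w_l,\tilde w_m,v,v),\tag{17}$$
where $\Theta_{lm}=\sum_r\hat K(\tilde w_l,\tilde w_l,v,\tilde w_r)\hat K(\tilde w_l,\tilde w_m,v,\tilde w_r)$.

Use the coordinates $y_i=(\tilde w_r'x_i)_{r\in R}$, and let $F_{lm}$ be the matrix with rows $y_{il}y_{im}y_i'$. By (15),
$$\Theta_{lm}/\hat c^2=n^{-2}\zeta'\Pi F_{ll}F_{lm}'\Pi\zeta .$$
For every unit vector $u$, (9) gives
$$\Big\|\sum_mu_mF_{lm}\Big\|_F^2=\sum_m|F_{lm}u|^2=\sum_iy_{il}^2(u'y_i)^2|y_i|^2\lesssim n^{3/2}.$$
A quadratic form $\zeta'A\zeta$ has mean $\operatorname{tr}A$ and variance $O(\|A\|_F^2)$. Bounding the squared means by duality, and the variances row by row, we get
$$\sum_m\mathbb E_k(\Theta_{lm}/\hat c^2)^2\lesssim n^{-4}\|F_{ll}\|_F^2\sup_{|u|=1}\Big(\Big\|\sum_mu_mF_{lm}\Big\|_F^2+\sum_m|F_{lm}u|^2\Big)\lesssim\frac1n.$$
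Thus $\sum_{l,m}\Theta_{lm}^2=O_P(\eta^2)$.

The squares of the second term in (17) sum to $O(\sum_l\hat K(\tilde w_l,\tilde w_l,v,v)^2)$. By (12) and $|v-e_k|=O_P(\eta)$, the matrix $(\hat K(v,v,\tilde w_l,\tilde w_m))_{l,m}$ is within Frobenius distance $O_P(\eta)$ of
$$\frac1n\sum_i(\zeta_i^2-1)(y_iy_i'-I).$$
By (9), each diagonal entry of this matrix has conditional second moment $O(1/n)$. So this term also contributes $O_P(\eta^2)$. This proves (14) and the theorem. ∎

## 6. Proof of Theorem 2

Now $p/n\sim\sqrt{g/n}$. Fix a small $\varepsilon$, and then take $g_0<\min(\varepsilon^2,|\kappa|/2)$ small enough for Lemma 2. We treat JADE first.

### Step 1. A finer expansion

Fix a finite set $J$ and use the notation of Section 4. We have $\omega=O_P(n^{-1/2})$ and $\chi^*=O_P(n^{-1/4})$. We need three further facts.

**(i)** $\max_i|\Gamma_{ii}-g|\to_P0$ and $n^{-1}\sum_{i\ne i'}\Gamma_{ii'}^2\to_P2g$.

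Uniformly in $i$, $|z_{iR}|^2/p\to_P1$ and $|y_i-z_{iR}|=o_P(\sqrt p)$. This gives the first claim.

Let $\Gamma^0_{ii'}=\langle X_i,X_{i'}\rangle/n$, where $X_i=z_{iR}z_{iR}'-I$. Both Gram matrices have norm $O_P(1)$, and $\max\|Y_i-X_i\|_F=o_P(p)$. Hence $\|\Gamma-\Gamma^0\|_F=o_P(\sqrt n)$. Moreover $\mathbb E\langle X_1,X_2\rangle^2\sim2p^2$, and (5) gives $\mathbb E\langle X_1,X_2\rangle^4\lesssim p^4$. Chebyshev's inequality for this U-statistic proves the second claim.

**(ii)** For $a,b\in J$, $\|(\hat K-K)(e_a,e_b,\cdot,\cdot)\|\to_P0$.

The blocks that meet $J$ tend to zero. By (12), it remains to treat $n^{-1}\sum f_i^{ab}Y_i$. Condition on the sources in $R$, and split $f^{ab}$ into a bounded centred part and a centred part of variance at most $\delta^2$.

The first part contributes $O_P(\sqrt{p/n})$, by (9), Hoeffding's inequality and a $1/4$-net of the sphere. The second has expected squared Frobenius norm at most $\delta^2\operatorname{tr}\Gamma/n\lesssim\delta^2$. Let $\delta\to0$.

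**(iii)** For polynomials $\phi,\psi$ in $z_J$, put $h(\phi)=n^{-1}\sum_i\phi(z_{iJ})z_{iR}$. Then
$$h(\phi)'h(\psi)=\frac pn\big(\mathbb E\phi\psi+o_P(1)\big).$$
This follows from Chebyshev's inequality, because the coordinates are independent given the sources in $J$.

In polynomials, $z_a$ denotes a coordinate of the generic vector $z$. Define
$$P_{abj}=z_az_bz_j-\delta_{ab}z_j-\delta_{aj}z_b-\delta_{bj}z_a-\mathbb Ez_az_bz_j .$$
Up to errors $o_P(n^{-1/4})$, we have $\hat K(e_a,e_b,e_j,\cdot)_R=h(P_{abj})$ and $(De_j)_R=h(z_j)$.

Let $(ab;cd)$ be admissible. We evaluate the three blocks up to $o_P(n^{-1/2})$.

*Both basis indices in $J$.* By (11), (ii) and (iii), the corrections to $\hat K_{cdjj'}$ are $-(p/n)\mathbb E[P_{cdj}z_{j'}]$ and its transpose in $j,j'$. These expectations equal $K_{cdjj'}=0$. So the block is $\delta_{ab}\kappa\hat K_{abcd}$.

*One basis index in $J$.* By (ii) we may replace $v_j$ by $e_j$. Since $\|D\|\to_P0$, (iii) gives the value $(2p/n)\sum_{j\in J}\mathbb EP_{abj}P_{cdj}$.

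Each $P_{abj}$ is a product of centred functions of its distinct variables. So the sum of expectations is $\gamma^2$ for $(kk;kl)$. It is zero for $(kk;lm)$ and $(km;kl)$ when $k,l,m$ are distinct.

*Both basis indices in $R$.* The rank-two terms in (12) are negligible by (ii). For centred polynomials $\phi,\psi$, (i) and conditional variances give
$$n^{-1}\phi'\Gamma\psi=g\,\mathbb E\phi\psi+o_P(1).$$
If $\mathbb E\phi\psi=0$, they also give
$$n^{-1}\sum_i\Gamma_{ii}\phi_i\psi_i=gn^{-1}\sum_i\phi_i\psi_i+o_P(n^{-1/2}).$$
Apply the first relation to the terms containing $\bar z$, and the second to $f^{ab},f^{cd}$. The block becomes $g$ times the sample covariance of $x_{ia}x_{ib}$ and $x_{ic}x_{id}$, plus
$$\xi_{ab;cd}=\frac1n\sum_{i\ne i'}\Gamma_{ii'}f_i^{ab}f_{i'}^{cd}.$$
That sample covariance equals $\hat K_{abcd}+S_{ac}S_{bd}+S_{ad}S_{bc}$.

For arbitrary indices, the same decomposition gives $Q_{ab;cd}\to_P\kappa^21_{\{a=b=c=d\}}+g\,\mathbb Ef^{ab}f^{cd}$.

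Define a symmetric form by $T^\flat(w^4)=T(w^4)-2g(w'Sw)^2$, and define $G^\flat,H^\flat,N^\flat,\Psi^\flat$ from it. Put $\lambda_g=\kappa(\kappa+g)$. We have shown that, for distinct $k,l,m$,
$$T^\flat_{kkkk}\to_P\lambda_g,\qquad T^\flat_{kkll}\to_P0,\tag{18}$$
and, up to $o_P(n^{-1/2})$,
$$\begin{aligned}G^\flat_{kl}&=(\kappa+g)(r_{kl}-3s_{kl})+\xi_{kk;kl}+2\gamma^2p/n,\\ T^\flat_{kklm}&=\Big(\frac\kappa3+g\Big)\frac1n\sum_i(z_{ik}^2-1)z_{il}z_{im}+\frac{\xi_{kk;lm}+2\xi_{km;kl}}3 .\end{aligned}\tag{19}$$

### Step 2. Joint normality

A linear combination of centred sample means and of the $\xi$'s, multiplied by $\sqrt n$, has the form
$$n^{-1/2}\sum_i\phi_i+n^{-1/2}\sum_{i\ne i'}\Gamma_{ii'}f_i'Bf_{i'} .$$
Here $f_i=(f_i^{ab})_{a\le b}$, with $a,b\in J$, has a diagonal covariance matrix $\Sigma$, and $B$ is a fixed symmetric matrix.

Condition on the sources in $R$, and replace the vectors $(\phi_i,f_i)$ one at a time by Gaussian vectors with the same covariance. This is Lindeberg's method, as in [14]. The expression is affine in each vector. Its coefficient has $L^3$ norm $O(n^{-1/2})$, because $\sum_{i'}\Gamma_{ii'}^2\lesssim1$. The total error for a smooth test function is therefore $O(n^{-1/2})$.

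In the Gaussian case the quadratic part has a matrix of spectral norm $O(n^{-1/2})$, so all cumulants of order at least three tend to zero. By (i), the limit is centred normal with variance $\operatorname{Var}\phi+4g\operatorname{tr}(B\Sigma B\Sigma)$.

Consequently the $\sqrt n\,\xi_{ab;cd}$ belonging to different unordered pairs $\{ab,cd\}$ have independent normal limits, with variances $2g\operatorname{Var}f^{ab}\operatorname{Var}f^{cd}$. These limits are independent of those of the sample means.

Define
$$A=\frac{G^\flat-(G^\flat)'}{2\lambda_g}-\frac D2.$$
By (19), for $k\ne l$,
$$A_{kl}=L_{kl}+\frac{\xi_{kk;kl}-\xi_{ll;kl}}{2\lambda_g}+o_P(n^{-1/2}).$$
Hence $\sqrt nA_{kl}$ converges to a centred normal law with variance $\sigma^2+g(\kappa+2)/\lambda_g^2=\sigma_g^2$.

Consider the variables $\sqrt nA_{kl}$, $\sqrt nD_{kl}$, $\sqrt nG_{kl}$ and $\sqrt nT^\flat_{kklm}$, with $k,l,m$ distinct. Their limits are jointly normal, and all are centred except possibly that of $\sqrt nG_{kl}$. Variables with different index sets have independent limits, because products of centred functions of different sets of sources are orthogonal. By Lemma 3, all their mixed moments on $\mathcal G$ converge.

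### Step 3. $I+A$ almost solves the estimating equations

The sources are exchangeable, and $\mathcal G$ is invariant under their permutations. Step 2 therefore gives
$$\mathbb E1_{\mathcal G}\operatorname{tr}(AA'AA')\le p^4\big|\mathbb E1_{\mathcal G}A_{13}A_{23}A_{24}A_{14}\big|+O(p^3/n^2)\to0.$$
So $\|A\|\to_P0$. Computing two moments in the same way shows that $\|A\|_F^2\to_Pg\sigma_g^2$, and that $\|G\|_F^2$ converges in probability to a constant. By Lemma 3, that constant is $O(g)$.

For small $\varepsilon$ and $g_0$, Lemma 1(b) thus applies to $T$, and Lemma 1(a) applies to $T^\flat$, with probability tending to one. Since $WSW'=I$, we have $N^\flat(W)=N(W)-2gI$. Hence $\Psi^\flat(W)=0$.

Let $Z_{kl}=\sum_mT^\flat_{kklm}A_{km}$. For $k\ne l$, the terms $m=k$ and $m=l$ have $\|\cdot\|_2$ norm $o(n^{-1/2})$, by Lemma 3 and (18). The remaining sum has second moment on $\mathcal G$ at most
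$$O(p/n^2)+p^2\big|\mathbb E1_{\mathcal G}T^\flat_{1123}A_{13}T^\flat_{1124}A_{14}\big|=o(1/n).$$
Also $\|Z_{kk}\|_2\lesssim n^{-1/2}$. Thus $\|Z\|_F\to_P0$.

The rows $A_k$ of $A$ satisfy $\sum_k|A_k|^4\le\|A\|^2\|A\|_F^2\to_P0$. So, with errors measured in Frobenius norm,
$$H^\flat(I+A)=\operatorname{diag}(T^\flat_{kkkk})+G^\flat+o_P(1).$$
Multiply on the right by $I+A'$. We have $\|G^\flat A'\|_F\le\|G^\flat\|_F\|A\|\to_P0$. By (18) and the moment bounds, also $\sum_{k,l}(T^\flat_{kkkk}-\lambda_g)^2A_{lk}^2\to_P0$. Therefore
$$N^\flat(I+A)=\operatorname{diag}(T^\flat_{kkkk})+G^\flat+\lambda_gA'+o_P(1).$$
The main term is symmetric, by the definition of $A$. Furthermore,
$$(I+A)S(I+A)'-I=AD+DA'+ASA'=o_P(1).$$
Hence $\|\Psi^\flat(I+A)\|_F\to_P0$, and Lemma 1(a) gives
$$\|W-I-A\|_F\to_P0.$$
In particular, $\|W-I\|_F^2\to_Pg\sigma_g^2$.

### Step 4. Individual entries

Choose $\delta_n\to0$ so that, with probability tending to one, $W$ is unique and $\|W-I-A\|_F\le\delta_n$. This event is invariant under permutations of the sources. On it, exchangeability bounds the second moment of each off-diagonal entry of $W-I-A$ by $\delta_n^2/(p^2-p)$, and that of each row by $\delta_n^2/p$.

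Hence $w_{12}=A_{12}+o_P(n^{-1/2})$, which proves the first limit. Also $w_1-e_1=A_1+o_P(n^{-1/4})$. The constraint $w_1'Sw_1=1$ then gives
$$2(w_{11}-1)=-D_{11}-|A_1|^2-2A_1'De_1+o_P(n^{-1/2}).$$
Step 2 and a two-moment computation give $(n/p)|A_1|^2\to_P\sigma_g^2$ and $(n/p)A_1'De_1\to_P-1/2$. Since $\sqrt nD_{11}\Rightarrow N(0,\kappa+2)$, the second limit follows.

For FastICA, absorb the common sign into the form and take $T^\flat=(\operatorname{sign}\kappa)\hat K$ and $\lambda_g=|\kappa|$. Then (18) is the law of large numbers. In place of (19), the delta method gives the same two sample means, each with coefficient $\operatorname{sign}\kappa$, and no other terms. Steps 2–4 apply unchanged, with $\sigma_g^2=\sigma^2$. ∎

## 7. Proof of Theorem 3

**(a)** Put $g_n=p^2/n$. Let $e=2$ for JADE and $e=1$ for FastICA. Recall that $\|D\|$ and $|\bar z|$ tend to zero in probability.

*A lower bound on the maximum.* Choose an orthonormal basis for the whitened data greedily. If the remaining subspace has dimension $d$, the squared norms of the projected observations average $d$. Take the next basis vector along the longest projection. Its sample kurtosis is at least $d^2/n-3$.

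At least half of the basis vectors thus have kurtosis at least $g_n/4-3$. Also $Q(w,w;w,w)\ge\hat K(w^4)^2$ whenever $w'Sw=1$. So the maximum in (2) is $\gtrsim pg_n^e$.

*An upper bound in terms of the error.* Enlarge the sample to size $m=2p^2$, and apply (6) to $X_i=z_iz_i'-I$ with $d=p^2$. By (7), $\max_{i\le m}|z_i|^2=O_P(p)$. Hence $\|\sum_{i\le n}X_i\otimes X_i\|_{\rm op}=O_P(p^2)$. The comparison following (8) gives $\|\mathcal C\|_{\rm op}=O_P(g_n)$.

Since $\mathcal C$ is positive semidefinite, (8) gives, for $w'Sw=1$,
$$|\hat K(w^4)|\le\mathcal C(ww')+2,\qquad Q(w,w;w,w)\lesssim\|\mathcal C\|_{\rm op}\,\mathcal C(ww')+1.$$
Moreover
$$\mathcal C(w_kw_k')\lesssim\mathcal C(e_ke_k')+\|\mathcal C\|_{\rm op}|w_k-e_k|^2,\qquad\sum_k\mathcal C(e_ke_k')=O_P(p).$$
Comparing with the lower bound,
$$pg_n^e\le O_P(g_n^{e-1})\big(p+g_n\|W-I\|_F^2\big).$$
Since $g_n\to\infty$, this gives $p/\|W-I\|_F^2=O_P(1)$.

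**(b)** By the law of large numbers, Lemma 1 applies with probability tending to one. Suppose that $W-I=O_P(n^{-1/2})$. Lemma 1(a) then gives $\Psi(I)=O_P(n^{-1/2})$, so
$$\pi_1G_{12}-\pi_2G_{21}=O_P(n^{-1/2}).$$
The left side is a linear combination of the $\hat K_{12ab}$. Its coefficients converge in probability, and that of $\hat K_{1112}$ tends to $t_1\ne0$.

Every other $\hat K_{12ab}$ is $O_P(n^{-1/2})$, since it involves only monomials of finite variance. Also $\hat K_{1112}=r_{12}+O_P(n^{-1/2})$. Hence $\sqrt n\,r_{12}$ is tight.

Let $\varphi$ be the characteristic function of $(z_{11}^3-\gamma_1)z_{12}$. Tightness gives a $t>0$ with $|\varphi(t/\sqrt n)|^{2n}\ge1/2$ for all large $n$. So $n(1-|\varphi(t/\sqrt n)|^2)$ is bounded. By Fatou's lemma the symmetrized variable has finite variance. Hence $\mathbb Ez_{11}^6<\infty$, a contradiction. ∎
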